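\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\renewcommand{\theexample}{\Roman{example}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\operatorname{OPT}}
\allowdisplaybreaks

\title{\scshape\bfseries Constant-Factor Facility Location\\ by Verifying the Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner must place $k$ facilities for agents whose locations in a metric space are private. She cannot use money, but she can verify a few reports and disregard those that prove false. The best known truthful mechanism that verifies $k$ agents loses a factor $\Theta(\log k)$ in social cost. We remove this loss. For every $k$ and every metric space, we construct a truthful mechanism whose approximation ratio is an absolute constant, whose outcome distribution is unaffected by false reports, and which under truthful play verifies only the agents who host a facility. Fewer than $k$ verifications cannot suffice. The mechanism rests on a sampling process with deadlines, under which adding an agent never makes any set of the original agents more likely to be selected. The same process gives constant-factor $k$-median and $k$-means clusterings with average sensitivity at most $k/n$.
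\end{abstract}

\clearpage
{\small\tableofcontents}
\clearpage

\section{Introduction}

A city that builds clinics, depots or schools would like to put them close to the people who use them. To do so it must ask people where they are, and they may gain by answering falsely. Any one answer can be checked, for instance by requesting proof of address, but checking everyone is expensive. How few checks are enough, and how much efficiency must be given up to make do with so few?

We study this question in the selective verification model of \citet{ftz}. The planner wants three things:
\begin{enumerate}
\item \textbf{Truthfulness.} No agent can lower her expected cost by lying.
\item \textbf{Robustness.} The outcome is distributed as if the liars were absent, whether or not they are caught. In particular, being disregarded is the only sanction for a lie.
\item \textbf{Few checks.} Under truthful play, only the $k$ agents at whose locations the facilities are built are verified.
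\end{enumerate}
\citet{ftz} meet these requirements with the proportional mechanism. It selects agents one at a time, each with probability proportional to her distance from the facilities already placed. Its approximation ratio for the sum of distances is $\Theta(\log k)$ \citep{av}. This leaves open whether the loss must grow with the number of facilities. We show that it need not.

The logarithm has a simple source. Think of $k$ tight clusters of equal importance, together with some scattered agents. Proportional sampling is a coupon collector: it is slow to find the last few clusters, and in the meantime it spends facilities on the scattered agents. The planner can see from the reports which clusters are still waiting. But acting on that information gives influence to agents who are never verified, and robustness limits such influence exactly. Our rule hurries toward waiting clusters while staying within that limit.

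\paragraph{Outline of results.} Section~\ref{sec:model} reduces the design problem to a property of random choice. A rule can be implemented robustly by verifying only its winners if and only if it is \emph{regular}: adding an agent never raises the probability of a set of winners that excludes her. Regularity also delivers truthfulness (Proposition~\ref{prop:char}).

Section~\ref{sec:rule} constructs the rule. Agents are selected in continuous time. An agent's selection rate is her current cost, multiplied by a factor that diverges when a group of nearby agents reaches its deadline. We prove that this rule is regular (Proposition~\ref{prop:regular}). We then prove that, for every $k$, its first $k$ selections have expected cost within a constant factor of the best $k$ facilities (Proposition~\ref{prop:approx}). Both results hold when cost is any fixed power $p\geq1$ of distance.

Section~\ref{sec:app} gives two applications. The first is the mechanism promised above, along with a proof that $k$ verifications are necessary (Proposition~\ref{prop:main}). The second concerns the deletion of data from a clustering (Proposition~\ref{prop:delete}).

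\paragraph{Relation to the literature.} Approximate mechanism design for facility location begins with \citet{pt}. Without verification, \citet{lswz} show that the proportional mechanism is truthful and $4$-approximate for two facilities, and \citet{ams} and \citet{jia} obtain constant ratios for three facilities on the line. \citet{ft} obtain ratio $4k$ when winners can be forced to use their own facility. The closest paper is \citet{ftz}. The model, the notion of robustness, and the observation that robustness and voluntary participation imply truthfulness are theirs. Other approaches to verification include \citet{gl} and \citet{bdl}. Regularity is a classical axiom of stochastic choice \citep{bm}.

In clustering, proportional sampling is known as $k$-means++. Our analysis uses the distinction of \citet{av} between selections that cover a new optimal cluster and selections that repeat an old one. The use of exponential clocks to study this process appears in \citet{mrs}. Constant ratios can be reached by opening $O(k)$ centers \citep{adk} or by adding local search \citep{ls}. \citet{mp} rank balls by their weight to obtain one ordering of centers that is good for every $k$. These algorithms are not designed to be regular. What is new here is a constant ratio with at most $k$ centers together with exact regularity.

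\section{Selective Verification}\label{sec:model}

\subsection{Environment}

There is a publicly known metric space $(X,d)$ and an exponent $p\geq1$. A \emph{population} $N$ is a finite set of labeled agents, where agent $i$ has location $x_i\in X$. Several agents may share a location. If facilities are placed at $F\subseteq X$, agent $i$ bears cost $d(x_i,F)^p$. Write
\[
\cost(F):=\sum_{i\in N}d(x_i,F)^p
\qquad\text{and}\qquad
\OPT_k:=\inf_{1\leq|F|\leq k}\cost(F).
\]
The case $p=1$ is the usual social cost, or $k$-median, objective. The case $p=2$ is $k$-means. Inside a distance or a cost, a set of agents stands for the set of their locations.

A \emph{selection rule} $f$ assigns to each nonempty population $N$ a distribution $f_N$ over nonempty sets $S\subseteq N$ with $|S|\leq k$. The members of $S$ are the \emph{winners}, and the facilities are built at their locations.

\subsection{Mechanisms}

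Each agent reports a location. A mechanism sees the reported population $N$ and may \emph{verify} agents, adaptively and at random. Verifying an agent reveals only whether her report is true. The mechanism then places at most $k$ facilities. Let $H\subseteq N$ denote the agents whose reports are true.

\begin{definition}[Robustness and truthfulness]
A mechanism is \emph{robust} if the distribution of its outcome depends only on $H$. It \emph{implements} $f$ if it is robust and its outcome is a set of winners with distribution $f_H$ whenever $H\neq\emptyset$. It \emph{verifies only winners} if, when $H=N$, every verified agent is a winner. It is \emph{truthful} if reporting the true location minimizes each agent's expected cost, whatever the others report.
\end{definition}

\subsection{A characterization of implementable rules}

\begin{definition}[Regularity]
A selection rule is \emph{regular} if
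\begin{equation}
f_N(S)\leq f_H(S)\qquad\text{whenever }\emptyset\neq S\subseteq H\subseteq N.
\tag{R}\label{eq:R}
\end{equation}
\end{definition}

\begin{proposition}[Characterization]\label{prop:char}
A selection rule can be implemented by a mechanism that verifies only winners if and only if it is regular. Every mechanism that implements a regular rule is truthful.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
We treat necessity, sufficiency and incentives in turn.

Suppose a mechanism implements $f$ and verifies only winners. Fix the reports $N$ and the mechanism's random choices. Suppose the outcome is $S\subseteq H$ when all reports are true. That run verifies only members of $H$, so it is unchanged if the agents in $N\setminus H$ are lying. Hence $f_H(S)\geq f_N(S)$.

Conversely, let $f$ be regular. Draw $S$ from $f_N$ and verify its members. If all pass, output $S$. Otherwise verify the remaining agents, which reveals $H$. If $H=\emptyset$, use a fixed default location. If not, draw a new set of winners from the distribution
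\begin{equation}
S'\longmapsto\frac{f_H(S')-f_N(S')}{1-\sum_{S''\subseteq H}f_N(S'')},
\qquad S'\subseteq H.
\label{eq:residual}
\end{equation}
The denominator is the probability of reaching this step. The numerators are nonnegative by \eqref{eq:R} and sum to the denominator. The total probability of each $S'\subseteq H$ is therefore $f_H(S')$.

Finally, fix agent $i$ and let $H$ be the set of other agents who tell the truth. If $H=\emptyset$, truth-telling gives her cost zero. Otherwise truth-telling induces $f_{H\cup\{i\}}$ and every lie induces $f_H$. A truthful winner has cost zero, so her expected cost from truth-telling is
\[
\sum_{S\subseteq H}f_{H\cup\{i\}}(S)\,d(x_i,S)^p
\leq\sum_{S\subseteq H}f_H(S)\,d(x_i,S)^p .
\]
The right side is her expected cost from any lie.
\end{proof}

It thus remains to find a regular rule with low cost.

\section{Sampling with Deadlines}\label{sec:rule}

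\subsection{The rule}

Fix a population $N$ and a nonempty set $S\subseteq N$ of agents already selected. The \emph{weight} of agent $i$ is her current cost $w_i:=d(x_i,S)^p$. For $A\subseteq N$, write $w(A):=\sum_{i\in A}w_i$. Each point $z\in X$ defines a \emph{group}
\[
B_z:=\bigl\{i\in N:\ d(x_i,z)\leq d(z,S)/5\bigr\}.
\]
Its members are close to one another relative to their distance from $S$. The \emph{pressure} on agent $i$ is the weight of the heaviest group that contains her:
\[
W_i:=\max\{w(B_z):\ z\in X,\ i\in B_z\}.
\]
The maximum exists because $i\in B_{x_i}$ and $N$ has finitely many subsets. Note that $W_i>0$ if and only if $w_i>0$.

\begin{lemma}[Groups]\label{lem:groups}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item If $i$ and $j$ belong to a common group, adding $j$ to $S$ reduces $w_i$ to at most half its value.
\item Every $w_i$ and every $W_i$ weakly decreases when $S$ grows.
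\item Hold $S$ fixed, add an agent $a$ to the population, and let $W'$ denote the new pressures. Then $W_i\leq W_i'\leq W_i+w_a$ for every $i\in N$. If $W_i'>W_i$, then $a$ and $i$ belong to a common group and $W_a'\geq W_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:groups}]
If $i,j\in B_z$, then $d(x_i,x_j)\leq\frac25d(z,S)$ and $d(x_i,S)\geq\frac45d(z,S)$. This gives (i). When $S$ grows, every weight falls and every group shrinks, which gives (ii). For (iii), each group either stays the same or gains the single member $a$. If the pressure on $i$ rises, her new heaviest group must contain $a$.
\end{proof}

\begin{definition}[Deadline sampling]
At time $0$, select one agent uniformly at random. At each time $t>0$, select agent $i$ at rate
\begin{equation}
h_i(t):=\frac{4\,w_i(t)}{\bigl(1-t\,W_i(t)\bigr)^2},
\tag{DS}\label{eq:rate}
\end{equation}
where weights and pressures are computed from the set $S(t)$ of agents selected strictly before $t$. Stop when all weights are zero. Let $S_k$ consist of the first $k$ selected agents, or of all selected agents if there are fewer than $k$. The \emph{deadline rule} sets $f_N$ equal to the distribution of $S_k$.
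\end{definition}

All quantities indexed by $t$ are left-continuous, and we write $t+$ for their values just after time $t$. The clock is not reset after a selection.

Call a state $(S,t)$ \emph{admissible} if $t\max_iW_i<1$. The state at time $0$ is admissible. From an admissible state with some positive weight, the integral of the total rate diverges as time approaches $1/\max_iW_i$. The next selection therefore occurs strictly earlier, almost surely, and by Lemma~\ref{lem:groups}(ii) the new state is admissible. So the process is well defined, and at all times
\begin{equation}
t\,w(B_z)<1\qquad\text{for every }z\in X.
\tag{D}\label{eq:deadline}
\end{equation}
This is the deadline: no group of weight $W$ is left unchanged until time $1/W$. If the denominator in \eqref{eq:rate} were omitted, the order of selections would be that of proportional sampling.

\subsection{Regularity}

A new agent can raise the rate at which her neighbors are selected, which works against \eqref{eq:R}. But she does so only when she is under at least as much pressure as they are. She is then likely to be selected herself, and this second effect dominates.

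\begin{proposition}[Regularity]\label{prop:regular}
For every $k$, the deadline rule is regular.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
It suffices to compare $N$ with $N'=N\cup\{a\}$. We compare the densities of entire histories. Primes denote quantities computed in $N'$.

\emph{Step 1: the likelihood ratio.} Fix a possible history of $S_k$ in $N'$ that does not select $a$. It consists of agents $i_1,\dots,i_m\in N$ and times $0=t_1<\dots<t_m$, where either $m=k$ or all weights vanish after $t_m$. Its density is
\[
\pi'=\frac1{|N|+1}\prod_{j=2}^m h'_{i_j}(t_j)\;
\exp\Bigl(-\int_0^{t_m}\sum_{i\in N'}h_i'(s)\,ds\Bigr).
\]
The agents of $N$ have the same weights in both populations and weakly lower pressures in $N$. The history is therefore also a complete history of $S_k$ in $N$, with a density $\pi$ of the same form. Since $h_i'\geq h_i$ for $i\in N$,
\begin{equation}
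\log\frac{\pi'}{\pi}\leq
\sum_{j=2}^m\log\frac{h'_{i_j}(t_j)}{h_{i_j}(t_j)}-\int_0^{t_m}h_a'(s)\,ds.
\label{eq:lr}
\end{equation}

\emph{Step 2: one selection.} Let $I$ be the set of indices $j\geq2$ with $W'_{i_j}(t_j)>W_{i_j}(t_j)$. Only these contribute to the sum. For $j\in I$, evaluate all weights and pressures at $t_j$. Lemma~\ref{lem:groups}(iii) and $\log(1+u)\leq u$ give
\[
\log\frac{h'_{i_j}(t_j)}{h_{i_j}(t_j)}
=2\log\Bigl(1+\frac{t_j(W'_{i_j}-W_{i_j})}{1-t_jW'_{i_j}}\Bigr)
\leq\frac{2t_jw_a}{1-t_jW_a'}.
\]
By Lemma~\ref{lem:groups}(ii), $W_a'(t_j)\leq W_a'(s)$ for $0<s\leq t_j$. Hence
\begin{equation}
\log\frac{h'_{i_j}(t_j)}{h_{i_j}(t_j)}
\leq\int_0^{t_j}\frac{2w_a(t_j)}{(1-sW_a'(t_j))^2}\,ds
\leq\int_0^{t_j}\frac{2w_a(t_j)}{(1-sW_a'(s))^2}\,ds.
\label{eq:onestep}
\end{equation}

\emph{Step 3: all selections.} For $j\in I$, agents $a$ and $i_j$ share a group, so selecting $i_j$ at least halves $w_a$. Thus $\sum_{j\in I:\,t_j\geq s}w_a(t_j)\leq2w_a(s)$ for every $s>0$. Summing \eqref{eq:onestep} yields
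\[
\sum_{j\in I}\log\frac{h'_{i_j}(t_j)}{h_{i_j}(t_j)}
\leq\int_0^{t_m}\frac{4w_a(s)}{(1-sW_a'(s))^2}\,ds
=\int_0^{t_m}h_a'(s)\,ds.
\]
By \eqref{eq:lr}, $\pi'\leq\pi$. Integrating over the times and summing over the orderings of a set $S\subseteq N$ gives $f_{N'}(S)\leq f_N(S)$.
\end{proof}

\subsection{Approximation}

From now on the population is fixed. The letter $C$ denotes a constant that depends only on $p$ and may change from line to line.

\begin{proposition}[Constant approximation]\label{prop:approx}
For every metric space, every nonempty population and every $k\geq1$,
\[
\E[\cost(S_k)]\leq C\cdot\OPT_k.
\]
\end{proposition}

The proof uses four lemmas, all valid for the process started from any admissible state. We rely on the compensation formula for point processes \citep{bremaud}. If $g\geq0$ is predictable, so that $g(t)$ is determined by the history strictly before $t$, then the expected sum of $g$ over the times at which $i$ is selected equals $\E\int g(t)h_i(t)\,dt$.

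Call the selection of $i$ at time $t>0$ \emph{slow} if $tW_i(t)\leq1/2$, and \emph{fast} otherwise. Let $\mathcal T_i$ be the set of \emph{halving times} of $i$: those $t$ with $w_i(t)>0$ and $w_i(t+)\leq w_i(t)/2$. Summing a geometric series gives
\begin{equation}
\sum_{t\in\mathcal T_i,\ t\geq s}w_i(t)\leq2w_i(s),
\qquad
\sum_{t\in\mathcal T_i,\ t>s}w_i(t)\leq2w_i(s+).
\label{eq:geom}
\end{equation}
The first lemma controls the unbounded rates in \eqref{eq:rate}.

\begin{lemma}[Slow and fast selections]\label{lem:rates}
For every agent $i$ and every predictable $g\geq0$,
\begin{align*}
\E\sum_{t:\text{ slow selection of }i}g(t)&\leq16\,\E\int w_i(t)g(t)\,dt,\\
\E\sum_{t:\text{ fast selection of }i}g(t)&\leq2\,\E\sum_{t\in\mathcal T_i}t\,w_i(t)g(t).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
If $tW_i\leq1/2$, then $h_i\leq16w_i$, which gives the first bound. If $tW_i>1/2$, let $B$ be a heaviest group containing $i$, with ties broken by a fixed rule. Every $j\in B$ has $W_j\geq W_i$, so $\sum_{j\in B}h_j\geq4W_i/(1-tW_i)^2$. Therefore
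\[
h_i\leq\frac{w_i}{W_i}\sum_{j\in B}h_j\leq2t\,w_i\sum_{j\in B}h_j.
\]
By Lemma~\ref{lem:groups}(i), every selection from $B$ occurs at a halving time of $i$. Multiply by $g$ and apply the compensation formula to both sides.
\end{proof}

The next two lemmas concern a single cluster. Fix a set $A\subseteq N$ of $m\geq1$ agents and a point $o\in X$, and put
\[
L_A:=\sum_{i\in A}d(x_i,o)^p,\qquad
\rho:=(L_A/m)^{1/p},\qquad
D(t):=d(o,S(t)),\qquad
\kappa:=\tfrac12\bigl(\tfrac45\bigr)^p.
\]

\begin{lemma}[Deadline for a cluster]\label{lem:cluster}
At any time $t>0$, if $D(t)>10\rho$, then $w(A)\geq\kappa mD(t)^p$ and $t\,mD(t)^p\leq1/\kappa$. In all cases, both $mD(t)^p$ and $w(A)$ are at most $C(L_A+1/t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
At least half the members of $A$ lie within $2\rho$ of $o$, by Markov's inequality. If $D>10\rho$, these agents belong to $B_o$ and each has weight at least $(4D/5)^p$. Hence $w(A\cap B_o)\geq\kappa mD^p$, and \eqref{eq:deadline} completes the first claim. If $D\leq10\rho$, then $mD^p\leq10^pL_A$. In both cases, the triangle inequality gives $w(A)\leq2^{p-1}(L_A+mD^p)$.
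\end{proof}

\begin{lemma}[First selection from a cluster]\label{lem:first}
Start the process from an admissible state. Let $Z$ be the value of $w(A)$ just after the next selection of a member of $A$, with $Z=0$ if there is none. Then $\E[Z]\leq CL_A$.
\end{lemma}

This is the analogue for our process of a lemma of \citet{av}. The last lemma gives the desired guarantee when two extra selections are allowed.

\begin{lemma}[Two spare selections]\label{lem:spare}
Start the process from an admissible state with selected set $S$, and fix $O=\{o_1,\dots,o_q\}\subseteq X$, where $q\geq0$. After $q+2$ further selections, or at termination if that comes first, the expected cost is at most $C\cdot\cost(S\cup O)$.
\end{lemma}

Lemmas~\ref{lem:first} and~\ref{lem:spare} are proved in Appendix~\ref{sec:proofs}. To dispense with the spare selections, we wait until the process first returns to a cluster it has already covered. At that moment we give up three optimal centers. The deadlines ensure that the process spends little time in states where doing so is expensive.

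\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Fix any $o_1,\dots,o_k\in X$ and let $L$ be the cost of these facilities. We show that $\E[\cost(S_k)]\leq CL$.

\emph{Step 1: covered classes.} Partition the agents into classes $N_1,\dots,N_k$ by assigning each to a nearest center. Let $m_j:=|N_j|$ and $L_j:=\sum_{i\in N_j}d(x_i,o_j)^p$, so that $\sum_jL_j=L$. Empty classes are allowed and contribute zero to every cost below.

A class, and each agent in it, becomes \emph{covered} when one of its members is selected. Selecting an agent who is already covered is a \emph{repeat}. Let $Z_j$ be the weight of $N_j$ just after it becomes covered, and define
\[
M(t):=L+\sum_{j\text{ covered before }t}Z_j.
\]
The process $M$ is nondecreasing and bounds the total weight of the covered agents. Write $M_\infty$ for its final value.

Conditional on lying in $N_j$, the initial selection $i$ is uniform on $N_j$. It leaves that class with weight at most $2^{p-1}(L_j+m_jd(x_i,o_j)^p)$, whose mean is $2^pL_j$. Lemma~\ref{lem:first} applies to the other classes. Hence
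\begin{equation}
\E[M_\infty]\leq CL.
\label{eq:M}
\end{equation}
Applying \eqref{eq:geom} to each agent at the time she becomes covered gives
\begin{equation}
\sum_{i\in N}\ \sum_{t\in\mathcal T_i}w_i(t)\,\one\{i\text{ is covered before }t\}\leq2M_\infty.
\label{eq:halvings}
\end{equation}

Let $\mathcal R$ be the event that one of the first $k$ selections is a repeat. Outside $\mathcal R$, either $S_k$ has cost zero or it covers all $k$ classes. In both cases $\cost(S_k)\leq M_\infty$.

\emph{Step 2: the cost of a repeat.} Let $\theta$ be the earliest of the first repeat, the $k$th selection and the last selection. On $\mathcal R$, it is the time of the first repeat. For $0<t\leq\theta$, let $U(t)$ index the classes not covered before $t$. Exactly $k-|U(t)|$ selections precede $t$, so $U(t)$ is nonempty. Put $b(t):=\min\{3,|U(t)|\}$ and
\[
J(t):=\min_{\substack{Q\subseteq U(t)\\|Q|=b(t)}}\ \sum_{j\in Q}m_j\,
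d\bigl(o_j,\ S(t)\cup\{o_l:l\in U(t)\setminus Q\}\bigr)^p.
\]
This is the cost of giving up $b(t)$ of the remaining centers.

On $\mathcal R$, let $Q$ attain this minimum at $\theta$, and let $O':=\{o_l:l\in U(\theta)\setminus Q\}$. Treating covered classes, classes in $U(\theta)\setminus Q$ and classes in $Q$ separately, we get
\[
\cost(S(\theta)\cup O')\leq M(\theta)+2^{p-1}\bigl(L+J(\theta)\bigr).
\]
There are $|U(\theta)|-1$ selections left after the repeat. If $|U(\theta)|\geq3$, this number equals $|U(\theta)\setminus Q|+2$, and we apply Lemma~\ref{lem:spare} from the state just after $\theta$. Otherwise $O'$ is empty, and we use only that cost never rises. In either case,
\begin{equation}
\E[\cost(S_k)\,\one_{\mathcal R}]\leq C\,\E\bigl[M_\infty+J(\theta)\one_{\mathcal R}\bigr].
\label{eq:repeat}
\end{equation}

\emph{Step 3: a bound along every history.} We claim that there is a constant $C_1$, depending only on $p$, such that
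\begin{equation}
J(t)\leq C_1(L+1/t')
\qquad\text{whenever }0<t\leq t'\leq\theta\text{ and }b(t)=b(t').
\label{eq:lookahead}
\end{equation}
Take any $Q\subseteq U(t')$ of size $b(t')$. It is feasible in the definition of $J(t)$. Fix $j\in Q$ and let $i\in S(t')$ be nearest to $o_j$. If $i\notin S(t)$, then $i$ was selected during $[t,t')$ and was not a repeat. Her class $l$ therefore lies in $U(t)\setminus U(t')\subseteq U(t)\setminus Q$. Since $o_l$ is her nearest center,
\[
d(o_j,o_l)\leq d(o_j,x_i)+d(x_i,o_l)\leq2d(o_j,x_i).
\]
Whether or not $i\in S(t)$, the distance for class $j$ in the definition of $J(t)$ is thus at most $2d(o_j,S(t'))$. Hence $J(t)\leq2^p\sum_{j\in Q}m_jd(o_j,S(t'))^p$, and Lemma~\ref{lem:cluster} gives \eqref{eq:lookahead}.

Define the predictable process $g(t):=(J(t)-C_1L)^+$ for $0<t\leq\theta$, with $g=0$ afterward. The function $b$ divides $(0,\theta]$ into at most three intervals. On an interval with right endpoint $t'$, inequality \eqref{eq:lookahead} gives $g\leq C_1/t'$. Therefore
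\begin{equation}
\int_0^\infty g(t)\,dt\leq3C_1
\qquad\text{and}\qquad
t\,g(t)\leq C_1\ \text{ for all }t.
\label{eq:g}
\end{equation}

\emph{Step 4: taking expectations.} The sum of $g$ over all repeat times is $g(\theta)\one_{\mathcal R}$. Apply Lemma~\ref{lem:rates} to $g(t)\one\{i\text{ is covered before }t\}$ and sum over $i$. By \eqref{eq:halvings} and \eqref{eq:g},
\[
\E[g(\theta)\one_{\mathcal R}]
\leq16\,\E\int M(t)g(t)\,dt+4C_1\E[M_\infty]
\leq52\,C_1\E[M_\infty].
\]
Since $J(\theta)\leq g(\theta)+C_1L$ on $\mathcal R$, the result follows from \eqref{eq:M}, \eqref{eq:repeat} and the bound outside $\mathcal R$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{example}[Facility location]
We return to the planner's problem.

\begin{proposition}[$k$ verifications are necessary and sufficient]\label{prop:main}
Fix a metric space and $k\geq1$.
\begin{enumerate}[label=(\roman*)]
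\item There is a truthful and robust mechanism that verifies at most $k$ agents under truthful play. At every profile, the expected cost of the truthful agents is at most $C$ times their optimal cost, where $C$ depends only on $p$.
\item Suppose $k+1$ truthful agents occupy distinct locations. Every robust mechanism with a finite approximation ratio verifies at least $k$ of them almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Part (i) combines Propositions~\ref{prop:char}, \ref{prop:regular} and~\ref{prop:approx}. For part (ii), every outcome leaves some agent with positive cost. If at most $k-1$ agents are verified, then at least two are not. So if this happens with positive probability, there are distinct agents $a$ and $b$ such that, with positive probability, $a$ has positive cost and $b$ is not verified. The same runs occur when $b$'s report is false. By robustness, $a$ then has positive expected cost in the population without $b$. That population has $k$ agents and optimal cost zero, a contradiction.
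\end{proof}

The count of $k$ refers to truthful play, which is an equilibrium in dominant strategies. Once it catches a lie, the mechanism verifies everyone in order to compute \eqref{eq:residual}. The proportional mechanism needs less in that event, since it can discard the liars it has found and sample again.
\hfill$\blacklozenge$
\end{example}

\begin{example}[Deleting data from a clustering]
Now regard $N$ as a data set of $n\geq2$ points and the winners as cluster centers. The \emph{average sensitivity} of a rule is the total variation distance between $f_N$ and $f_{N\setminus\{i\}}$, averaged over $i\in N$. \citet{yi} show that $k$-means++, with its logarithmic ratio, has average sensitivity $O(k/n)$. They also obtain better ratios in Euclidean space, with a sensitivity bound that grows with the dimension. A related goal is \emph{exact deletion} \citep{ggvz}: after data are withdrawn, the output should be distributed as if they had never been supplied. \citet{psprm} achieve this with $k$-means++.

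\begin{proposition}[Stable clustering]\label{prop:delete}
The deadline rule is a constant-factor approximation with average sensitivity at most $k/n$. No rule that selects $k$ members of $N$ has lower average sensitivity at $N$. Moreover, any fixed set $R\subsetneq N$ can be deleted exactly by an update that changes the centers only if one of them belongs to $R$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:delete}]
Let $H=N\setminus R$. Keep the centers $S$ if $S\subseteq H$, and otherwise redraw them from \eqref{eq:residual}. The result has distribution $f_H$. For $R=\{i\}$, this coupling bounds the total variation distance by the probability that $i\in S$. These probabilities sum to $\E|S|\leq k$. Conversely, under any selection rule the distance is at least the probability that $i\in S$, because that event is impossible once $i$ is deleted.
\end{proof}
\hfill$\blacklozenge$
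\end{example}

\section{Discussion}

Robustness does not require the planner to ignore unverified reports. She may respond strongly to them, provided each agent's influence is matched by her chance of being selected and checked. Deadline sampling keeps this balance along every history, and that is enough to make the efficiency loss independent of $k$.

\paragraph{Future directions.} First, we have made no attempt to optimize the constant, and the one produced by our proof is large. It would be interesting to find the best ratio of a regular rule.

Second, when $X$ is finite the pressures can be computed with $O(n|X|)$ operations per selection, and the selection times can be drawn by inverting the integral of \eqref{eq:rate}. In a continuous space, computing pressures means searching over all centers $z$, and we make no claim of efficiency in high dimension. Restricting $z$ to the reported locations would invalidate Lemma~\ref{lem:groups}(iii).

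Third, one may ask whether a constant ratio is compatible with a number of verifications that grows only in proportion to the number of liars. Our argument also does not settle whether a ratio independent of $k$ is possible with no verification, where robustness must be given up.

\clearpage
\appendix
\section{Omitted Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
Let $\theta$ be the starting time and write $r_i:=d(x_i,o)$. We first reduce the claim to one bound for each agent, and then treat her slow and fast selections.

\emph{Step 1: reduction.} Let $\mathcal I$ be the set of times $t>\theta$ such that $D(t)>10\rho$ and no member of $A$ has been selected in $(\theta,t)$. It is empty or an interval with left endpoint $\theta$, and its indicator is predictable. On $\mathcal I$, Lemma~\ref{lem:cluster} shows that members of $A$ are selected at total rate at least $4w(A)\geq4\kappa mD(t)^p$. At most one such selection occurs in $\mathcal I$. The compensation formula and Lemma~\ref{lem:cluster} therefore give
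\begin{equation}
\E\int_{\mathcal I}mD(t)^p\,dt\leq\frac1{4\kappa},
\qquad\text{and}\qquad
t\,mD(t)^p\leq\frac1\kappa\ \text{ on }\mathcal I.
\label{eq:active}
\end{equation}

If the next member of $A$ to be selected is $i$, at time $t$, then
\[
Z\leq2^{p-1}\bigl(L_A+m\min\{D(t),r_i\}^p\bigr).
\]
This is at most $CL_A$ when $t\notin\mathcal I$. Put
\[
g_i(t):=m\min\{D(t),r_i\}^p\,\one\{t\in\mathcal I\}.
\]
Since $\sum_{i\in A}r_i^p=L_A$, it suffices to show that the expected sum of $g_i$ over the selections of $i$ is at most $Cr_i^p$. We use throughout that $w_i(t)\leq(D(t)+r_i)^p$.

\emph{Step 2: slow selections.} Because $(D+r_i)\min\{D,r_i\}\leq2r_iD$, we have $w_ig_i\leq2^pr_i^p\,mD^p$ on $\mathcal I$. By Lemma~\ref{lem:rates} and \eqref{eq:active}, slow selections contribute at most $Cr_i^p$.

\emph{Step 3: fast selections.} By Lemma~\ref{lem:rates}, we must bound the expectation of
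\[
\sum_{t\in\mathcal T_i\cap\mathcal I}t\,w_i(t)g_i(t).
\]
Consider first the terms with $D(t)\leq r_i$. For these, $t\,g_i(t)\leq1/\kappa$ by \eqref{eq:active}, and $w_i(t)\leq2^pr_i^p$. Applying \eqref{eq:geom} at the earliest of them shows that their sum is at most $2^{p+1}r_i^p/\kappa$.

The other terms have $D(t)>r_i$ and $g_i(t)=mr_i^p$. If there are any, let $t^*$ be the last of their times. Since $D$ is nonincreasing, $w_i\leq2^pD^p$ throughout $(\theta,t^*]\subseteq\mathcal I$. Writing $t=\int_0^t ds$ and using \eqref{eq:geom},
\begin{align*}
\sum_{t\in\mathcal T_i\cap(\theta,t^*]}t\,w_i(t)
&=\int_0^{t^*}\sum_{t\in\mathcal T_i\cap(\theta,t^*],\ t\geq s}w_i(t)\,ds\\
&\leq2\theta\,w_i(\theta+)+2\int_\theta^{t^*}w_i(s)\,ds.
\end{align*}
These terms therefore sum to at most
\[
2^{p+1}r_i^p\Bigl(\theta\,mD(\theta+)^p+\int_{\mathcal I}mD(s)^p\,ds\Bigr)
\leq2^{p+1}r_i^p\Bigl(\frac1\kappa+\int_{\mathcal I}mD(s)^p\,ds\Bigr).
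\]
By \eqref{eq:active}, the expectation of the right side is at most $Cr_i^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spare}]
Let $\theta$ be the starting time and fix any $L>\cost(S\cup O)$. It suffices to bound the expected final cost by $CL$. We express this cost in terms of repeats, and then bound fast and slow repeats separately.

\emph{Step 1: counting repeats.} Partition the agents into classes $N_0,N_1,\dots,N_q$ according to a nearest point of $S\cup O$. Class $N_0$ contains those assigned to $S$, and $N_j$ contains those assigned to $o_j$. Class $N_0$ is covered from the start. Any other class becomes covered when a member is selected after $\theta$. As before, selecting a covered agent is a repeat, $Z_j$ is the weight of $N_j$ just after it becomes covered, and
\[
M(t):=L+\sum_{j\geq1\text{ covered before }t}Z_j.
\]
Again $M$ bounds the total weight of the covered agents, and \eqref{eq:halvings} holds. Apply Lemma~\ref{lem:first} to the classes still uncovered at a finite stopping time $\eta\geq\theta$. This gives
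\begin{equation}
\E\bigl[M_\infty-M(\eta+)\mid\text{history through }\eta\bigr]\leq CL.
\label{eq:condM}
\end{equation}
In particular, $\E[M_\infty]\leq CL$.

If the process stops before $q+2$ selections, the cost is zero. Otherwise let $T$ be the time of selection $q+2$. Let $R$ be the number of repeats through $T$, of which $R_s$ are slow. Then $q+2-R$ new classes have been covered, so $R-2$ classes remain uncovered. By Lemma~\ref{lem:cluster}, the final cost is at most
\begin{equation}
M_\infty+CL+C\,\frac{R-2}{T}
\leq M_\infty+CL+C\sum_{t:\text{ fast repeat}}\frac1t+C\,\frac{(R_s-2)^+}{T}.
\label{eq:sparecost}
\end{equation}

\emph{Step 2: fast repeats.} Apply Lemma~\ref{lem:rates} to $t^{-1}\one\{i\text{ is covered before }t\}$ and sum over $i$. By \eqref{eq:halvings},
\[
\E\sum_{t:\text{ fast repeat}}\frac1t\leq4\,\E[M_\infty]\leq CL.
\]

\emph{Step 3: a time change for slow repeats.} Slow repeats occur at total rate at most $16M(t)$. Using independent randomness, add dummy events that have no effect on the process, so that slow repeats and dummy events together occur at rate exactly $16M(t)$ for all $t>\theta$, including after termination. Let $s_1<s_2<\cdots$ be the times of these events and put $s_0:=\theta$. They are all finite because $M\geq L>0$. Inequality \eqref{eq:condM} remains valid when the history includes the dummy events.

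Define $e_a:=\int_{s_{a-1}}^{s_a}16M(t)\,dt$. By the time-change theorem for point processes \citep{bremaud}, conditional on the history through $s_{a-1}$, the variables $e_a,e_{a+1},\dots$ are independent and exponential with mean one. Since $M$ is nondecreasing,
\[
V_l:=e_1+\dots+e_l\leq16\,s_lM(s_l).
\]
For $l\geq3$, define the nonincreasing function $\psi_l(v):=(l/v)\one\{v<l/10\}$. If $R_s\geq3$, then $s_{R_s}\leq T$. Hence
\begin{equation}
\frac{(R_s-2)^+}{T}
\leq\sup_{l\geq3}\frac l{s_l}
\leq16\sup_{l\geq3}\frac{l\,M(s_l)}{V_l}
\leq160M_\infty+16\sum_{l\geq3}M(s_l)\psi_l(V_l).
\label{eq:slowsup}
\end{equation}

\emph{Step 4: decoupling.} The factors $M(s_l)$ and $\psi_l(V_l)$ need not be independent. Let $\Delta_a:=M(s_a+)-M(s_{a-1}+)$, so that $M(s_l)\leq L+\sum_{a=1}^l\Delta_a$. Let $\Gamma_r$ denote a sum of $r$ independent exponential variables with mean one. For $1\leq a\leq l$,
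\[
\E[\Delta_a\psi_l(V_l)]
\leq\E[\Delta_a\psi_l(V_l-e_a)]
\leq CL\,\E[\psi_l(\Gamma_{l-1})].
\]
The first inequality is monotonicity. For the second, begin by integrating out $e_{a+1},\dots,e_l$, which are independent of the history through $s_a$. What then multiplies $\Delta_a$ is a function of $e_1,\dots,e_{a-1}$, so we may condition on the history through $s_{a-1}$ and apply \eqref{eq:condM}. The term $L\,\E[\psi_l(V_l)]$ obeys the same bound.

Finally, using $r!\geq(r/\mathrm e)^r$ and $l/(l-2)\leq3$,
\[
\E[\psi_l(\Gamma_{l-1})]
\leq l\int_0^{l/10}\frac{v^{l-3}}{(l-2)!}\,dv
=\frac{l}{l-2}\cdot\frac{(l/10)^{l-2}}{(l-2)!}
\leq3\Bigl(\frac{3\mathrm e}{10}\Bigr)^{l-2}.
\]
Since $3\mathrm e<10$,
\[
\sum_{l\geq3}\E[M(s_l)\psi_l(V_l)]
\leq CL\sum_{l\geq3}(l+1)\Bigl(\frac{3\mathrm e}{10}\Bigr)^{l-2}\leq CL.
\]
Together with \eqref{eq:slowsup} and Step 2, this bounds the expectation of \eqref{eq:sparecost} by $CL$.
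\end{proof}

\end{document}
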